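\documentclass[11pt]{article}

\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Rbin}{\operatorname{rank}_{\mathrm{bin}}}
\newcommand{\Rtwo}{\operatorname{rank}_{2}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Testing the Binary Rank by Working Modulo 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Parnas~\cite{Parnas26} that a $0,1$ matrix can be
tested for binary rank at most $d$ with $O(d^3\log(d+1)/\epsilon^2)$ adaptive queries and
two-sided error, where $\epsilon$ is the distance parameter. The proof rests on three elementary
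lemmas, and all of its linear algebra is done modulo $2$. It also gives better bounds:
$O(d^2/\epsilon^2+d^3/\epsilon)$ adaptive queries suffice, and so do $O(d^3/\epsilon^2)$
non-adaptive queries.

If the input is an $n\times m$ matrix of binary rank at most $d$, then $d(n+m)$ further queries
produce a binary decomposition of size $d$ of a matrix within distance $\epsilon$ of it.
\end{abstract}

\section{Introduction}

The rank of a matrix is the smallest inner dimension of a factorization, and restricting the
factors leads to different rank functions. The {\em binary rank} $\Rbin(M)$ of an $n\times m$
matrix $M$ with $0,1$ entries is the least $d$ such that $M=A\cdot B$ over the integers, for some
$A\in\{0,1\}^{n\times d}$ and $B\in\{0,1\}^{d\times m}$. Such a product is a
{\em binary decomposition of size $d$}. Computing the binary rank is
$NP$-hard~\cite{JR93}; see the survey~\cite{ParnasSurvey} for background.

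Property testing~\cite{RS96,GGR98} asks only to tell matrices of small rank apart from matrices
that are far from having small rank. Let $\dist(M,M')$ be the fraction of the $nm$ positions in
which $M$ and $M'$ differ. We call $M$ {\em $\epsilon$-far} from binary rank at most $d$ if
$\dist(M,M')\ge\epsilon$ whenever $M'$ is a $0,1$ matrix with $\Rbin(M')\le d$.

\begin{definition}
A {\em testing algorithm} for the binary rank receives $d$ and $\epsilon$, and may query entries
of $M$. With probability at least $2/3$, it must accept when $\Rbin(M)\le d$, and reject when $M$
is $\epsilon$-far from binary rank at most $d$. Its error is {\em one-sided} if it always accepts
in the first case, and {\em two-sided} otherwise. It is {\em non-adaptive} if it fixes all its
queries before seeing any answer, and {\em adaptive} otherwise.
\end{definition}

For the real rank, Krauthgamer and Sasson~\cite{KS03} showed that it is enough to read a random
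square sub-matrix of order $O(d/\epsilon)$. The number of queries was later reduced to
$O(d^2/\epsilon)$ adaptively~\cite{LWW14} and to $\tilde O(d^2/\epsilon)$
non-adaptively~\cite{BLWZ19}.

For the binary rank, Parnas, Ron and Shraibman~\cite{PRS21} gave an adaptive algorithm with
$O(2^{2d}/\epsilon)$ queries, and asked whether polynomially many queries suffice.
Bshouty~\cite{Bshouty23} lowered the bound to $\tilde O(2^d/\epsilon)$.
Parnas~\cite{Parnas26} settled the question by an adaptive two-sided error algorithm with
$O(d^3\log(d+1)/\epsilon^2)$ queries. Bshouty~\cite{Bshouty26} then obtained a non-adaptive
one-sided error algorithm with $O(d^2(d+\log(1/\epsilon))^2/\epsilon^2)$ queries. This last bound
is quartic in $d$, so it does not imply the theorem of Parnas. We give a simple, self-contained
proof of her theorem, in the following stronger form.

\begin{theorem}
\label{thm:main}
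Let $d\ge1$ be an integer and let $0<\epsilon\le1$. The binary rank has an adaptive two-sided
error testing algorithm that makes
$$
O\left(\frac{d^2}{\epsilon^2}+\frac{d^3}{\epsilon}\right)
$$
queries, and in particular $O(d^3\log(d+1)/\epsilon^2)$ queries. It also has a non-adaptive
two-sided error testing algorithm that makes $O(d^3/\epsilon^2)$ queries.
\end{theorem}

The same argument recovers the second result of~\cite{Parnas26}, on approximate decompositions.

\begin{theorem}
\label{thm:decomposition}
Let $d\ge1$ and $0<\epsilon\le1$, and suppose that $\Rbin(M)\le d$. With
$d(n+m)+O(d^2/\epsilon^2+d^3/\epsilon)$ adaptive queries one can find, with probability at least
$5/6$, matrices $A'\in\{0,1\}^{n\times d}$ and $B'\in\{0,1\}^{d\times m}$ such that $A'\cdot B'$
is a $0,1$ matrix and $\dist(M,A'\cdot B')<\epsilon$.
\end{theorem}

The binary rank of $M$ equals the least number of bicliques that partition the edges of the
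bipartite graph described by $M$~\cite{GPJL91}, so both theorems apply to that parameter as well.
As in~\cite{Parnas26}, the running time of the testing algorithm is
$2^{O(d^2)}\operatorname{poly}(1/\epsilon)$.

\subsection*{Overview of the Algorithm}

A binary decomposition is also a decomposition modulo $2$. We first learn some decomposition
modulo $2$, and then convert it into a binary one.

\begin{enumerate}
\item {\bf Learn $M$ modulo $2$:}
One random sub-matrix assigns short vectors $u_i$ to the rows and $v_j$ to the columns.
If $\Rbin(M)\le d$, then $M_{i,j}\equiv u_i\cdot v_j \pmod 2$ on a rectangle that covers most
of $M$.

\item {\bf List the candidates:}
Let $a_i$ and $b_j$ be the rows and columns of the unknown binary factors. On this rectangle the
concatenated vectors $(u_i,a_i)$ and $(v_j,b_j)$ are orthogonal modulo $2$, since their inner
product counts $M_{i,j}$ twice. A single subspace of $\F^{\,k}$, with $k\le 2d$, records this fact.
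A graph on $d$ vertices records that $a_i\cdot b_j\le1$. Each of the $2^{O(d^2)}$ choices of a graph
and a subspace defines a matrix of binary rank at most $d$, and the right choice agrees with $M$
on the whole rectangle.

\item {\bf Check the candidates:}
Compare all these matrices with $M$ on the same $O(d^2/\epsilon)$ random entries.
\end{enumerate}

Several ingredients come from earlier work. The plan of finding a nonsingular core and then
enumerating candidates is that of Parnas~\cite{Parnas26}, as is the use of a graph and of a pair
of orthogonal subspaces. The graph goes back to the clique versus independent set problem of
Yannakakis~\cite{Yannakakis91}. We follow Bshouty~\cite[Section~3.1]{Bshouty26} in turning each
candidate into a full matrix by taking the first admissible vector, or zero, for every row and
column. Our first sample is that of~\cite{KS03}, and testing by learning is due to~\cite{GGR98}.

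The simplification has two sources. First, our core is exact on a {\em rectangle}, whereas the
core of~\cite{Parnas26} is only known to be correct on most entries. This removes the iterative
search for the core, and also the lemma that extracts orthogonal subspaces from almost orthogonal
random vectors, which is the main technical step there. Second, we concatenate the two
decompositions modulo $2$. This removes the enumeration of decompositions of the core, the residual
space, and the special family of real subspaces. Our candidate is an arbitrary graph together with
an arbitrary subspace, while in~\cite{Bshouty26} it consists of a graph, two factor matrices and
two lists of sampled indices.

\section{Preliminaries}

Write $[k]=\{1,\ldots,k\}$. For sequences $R,C$ of row and column indices, possibly with
repetitions, $M[R,C]$ is the corresponding sub-matrix. The row vector $M[i,C]$ and the column
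vector $M[R,j]$ are defined in the same way. The {\em support} of a $0,1$ vector is the set of
positions of its ones.

We identify $\F$ with $\{0,1\}$. The product $x\cdot y$ is taken over the integers, and $\equiv$
denotes congruence modulo $2$. {\em All spans, bases and inverses are over $\F$}, and $\Rtwo$ is
the rank over $\F$. For a subspace $W$ of $\F^{\,k}$, let $W^\perp$ be the set of $y\in\F^{\,k}$
with $x\cdot y\equiv0$ for all $x\in W$.

If $\Rbin(M)\le d$, then padding with zeros gives a binary decomposition of size exactly $d$.
Reducing it modulo $2$ shows that $\Rtwo(M)\le d$.

We use Markov's inequality and the Chernoff bound $\Pr[Z\le\mu/2]\le e^{-\mu/8}$ for a binomial
variable $Z$ with mean $\mu$. We also use the following standard symmetry argument
(see, e.g., G\"artner and Welzl~\cite{GW01}).

\begin{lemma}
\label{lem:span}
Let $x_1,\ldots,x_{s+1}$ be independent, identically distributed vectors in a vector space of
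dimension at most $d$. Then $\Pr[x_{s+1}\notin\spn\{x_1,\ldots,x_s\}]\le d/(s+1)$.
\end{lemma}

\begin{proof}
In every outcome, some $d$ or fewer of the vectors span all of them. So there are at most $d$
indices $t$ for which $x_t$ lies outside the span of the other $s$ vectors. By symmetry, this event
has the same probability for all $s+1$ indices.
\end{proof}

\section{Finding a core modulo 2}

The first phase reads one random sub-matrix and picks a largest nonsingular sub-matrix of it,
called the {\em core}.

\begin{center}
\fbox{%
\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1: Find a core of $M$, given $d$ and $\epsilon$.}
\begin{enumerate}
\item Let $s=\lceil 48d/\epsilon\rceil$. Draw a sequence $R$ of $s$ row indices and a sequence
$C$ of $s$ column indices, uniformly and independently, and query $M[R,C]$.
\item Let $r=\Rtwo(M[R,C])$. If $r>d$, \textbf{reject}.
\item Choose $r$ indices $I$ from $R$ such that the rows of $M[I,C]$ are a basis of the row space
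of $M[R,C]$. Choose $r$ indices $J$ from $C$ such that $P=M[I,J]$ is invertible.
\end{enumerate}
\end{minipage}}
\end{center}

The core assigns to each row $i\in[n]$ and each column $j\in[m]$ the vectors
$$
u_i= M[i,J]\,P^{-1}\in\F^{\,r},\qquad v_j=M[I,j]\in\F^{\,r}.
$$
Any one of these can be computed with $r\le d$ queries. If $r=0$ they are empty vectors, and
$u_i\cdot v_j=0$.

\begin{lemma}
\label{lem:core}
Suppose that $\Rtwo(M)\le d$. Then Algorithm~1 does not reject, and there are sets
$S\subseteq[n]$ and $T\subseteq[m]$, depending on $R$ and $C$, such that:
\begin{enumerate}
\item $M_{i,j}\equiv u_i\cdot v_j$ for all $i\in S$ and $j\in T$.
\item $\Pr[(i,j)\notin S\times T]\le\epsilon/24$, where the probability is over $R$, $C$ and an
independent uniform position $(i,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algorithm does not reject because $r\le\Rtwo(M)\le d$. Let $S$ be the set of $i$ for which
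$M[i,C]$ is in the row space of $M[R,C]$. Let $T$ be the set of $j$ for which the entire column $j$
of $M$ is in the span of the entire columns indexed by $C$.

Let $i\in S$ and $j\in T$. Then $M[i,C]\equiv\lambda M[I,C]$ for some $\lambda\in\F^{\,r}$, and
restricting to the columns $J$ shows that $\lambda=u_i$. Also, there is a vector $z\in\F^{\,s}$ with
$M_{k,j}\equiv M[k,C]\,z$ for every row $k\in[n]$. Therefore
$$
M_{i,j}\equiv M[i,C]\,z\equiv u_i\,M[I,C]\,z\equiv u_i\,M[I,j]= u_i\cdot v_j .
$$

For the second item, apply Lemma~\ref{lem:span} to random columns of $M$ to get
$\Pr[j\notin T]\le d/(s+1)$. For each fixed $C$, apply it to random rows of $M[[n],C]$ to get
$\Pr[i\notin S]\le d/(s+1)$. The two bounds sum to at most $\epsilon/24$.
\end{proof}

\section{Testing the binary rank from the core}

Fix a core of order $r\le d$, and with it the vectors $u_i$ and $v_j$.

\subsection{Candidate matrices}

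\begin{definition}
\label{def:candidate}
A {\em candidate} is a pair $K=(G,W)$, where $G$ is a graph on $[d]$ and $W$ is a subspace of
$\F^{\,r+d}$. For each row $i$ and each column $j$:
\begin{itemize}
\item $a^K_i$ is the first $a\in\{0,1\}^d$ whose support is a clique of $G$ and for which
$(u_i,a)\in W$;
\item $b^K_j$ is the first $b\in\{0,1\}^d$ whose support is an independent set of $G$ and for
which $(v_j,b)\in W^\perp$.
\end{itemize}
Here ``first'' refers to lexicographic order, and we take the zero vector if no vector qualifies.
The matrix $M^K$ is defined by $M^K_{i,j}=a^K_i\cdot b^K_j$.
\end{definition}

The empty set counts both as a clique and as an independent set. A clique and an independent set
share at most one vertex. Hence, whatever $M$ is,
\begin{equation}
\label{eq:proper}
M^K\text{ is a $0,1$ matrix with }\Rbin(M^K)\le d\quad\text{for every candidate }K.
\end{equation}
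There are at most $2^{d^2}$ graphs on $[d]$. Every subspace is spanned by a list of $2d$ vectors
of $r+d\le2d$ bits each. So there are at most $2^{5d^2}$ candidates.

\begin{lemma}
\label{lem:candidate}
Suppose that $\Rbin(M)\le d$, and that $M_{i,j}\equiv u_i\cdot v_j$ on a rectangle $S\times T$.
Then for some candidate $K$, the matrices $M^K$ and $M$ agree on $S\times T$.
\end{lemma}

\begin{proof}
Write $M_{i,j}=a_i\cdot b_j$ with $a_i,b_j\in\{0,1\}^d$. Join two vertices in $G$ if they both lie
in the support of some $a_i$. The support of each $a_i$ is then a clique. The support of each $b_j$
is independent, since an edge inside it would give $a_i\cdot b_j\ge2$ for some $i$.

Let $W=\spn\{(u_i,a_i)\mid i\in S\}$ and $K=(G,W)$. For all $i\in S$ and $j\in T$,
$$
(u_i,a_i)\cdot(v_j,b_j)=u_i\cdot v_j+M_{i,j}\equiv0 ,
$$
so $(v_j,b_j)\in W^\perp$ for every $j\in T$.

Now fix $i\in S$ and $j\in T$. The vectors $a_i$ and $b_j$ qualify in
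Definition~\ref{def:candidate}, so the vectors chosen there satisfy $(u_i,a^K_i)\in W$ and
$(v_j,b^K_j)\in W^\perp$. Their orthogonality gives
$$
M^K_{i,j}=a^K_i\cdot b^K_j\equiv u_i\cdot v_j\equiv M_{i,j}.
$$
Both $M^K_{i,j}$ and $M_{i,j}$ lie in $\{0,1\}$, so they are equal.
\end{proof}

\subsection{The testing algorithm}

The entry $M^K_{i,j}$ depends only on $K$, $u_i$ and $v_j$. Thus, the same $2r$ queries reveal it
for all candidates at once.

\begin{center}
\fbox{%
\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 2: Test whether $\Rbin(M)\le d$, given $d$ and $\epsilon$.}
\begin{enumerate}
\item Run Algorithm~1, and \textbf{reject} if it rejects.
\item Let $q=ds$. Draw positions $(i_1,j_1),\ldots,(i_q,j_q)\in[n]\times[m]$ uniformly and
independently. For each $t\in[q]$, query $M[i_t,J]$, $M[I,j_t]$ and $M_{i_t,j_t}$.
\item For each candidate $K$, let $Z_K$ be the number of $t\in[q]$ with
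$M^K_{i_t,j_t}\ne M_{i_t,j_t}$. Say that $K$ {\em passes} if $Z_K\le\epsilon q/2$.
\item \textbf{Accept} if some candidate passes, and \textbf{reject} otherwise.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~2 makes at most $s^2+q(2d+1)=O(d^2/\epsilon^2+d^3/\epsilon)$ queries. To make it
non-adaptive, query all of $M[i_t,C]$ and $M[R,j_t]$ in Step~2. The queried positions then do not
depend on any answer, and there are at most $s^2+q(2s+1)=O(d^3/\epsilon^2)$ of them.
Correctness follows from two claims.

\medskip\noindent
{\em (a) If $\Rbin(M)\le d$, then with probability at least $11/12$ some candidate passes.}

Take $S$ and $T$ from Lemma~\ref{lem:core}. By Lemma~\ref{lem:candidate}, there is a candidate $K$
for which $Z_K$ is at most the number of $t$ with $(i_t,j_t)\notin S\times T$. Over all the random
choices of the algorithm, this number has expectation at most $\epsilon q/24$. By Markov's
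inequality, it exceeds $\epsilon q/2$ with probability at most $1/12$.

\medskip\noindent
{\em (b) For any $M$, with probability at least $11/12$ no candidate $K$ with
$\dist(M,M^K)\ge\epsilon$ passes.}

Condition on a run of Algorithm~1 that does not reject. This fixes all the matrices $M^K$.
If $\dist(M,M^K)\ge\epsilon$, then $Z_K$ is binomial with mean at least $\epsilon q\ge48d^2$, so
by the Chernoff bound $K$ passes with probability at most $e^{-6d^2}$. A union bound over the
candidates gives $2^{5d^2}e^{-6d^2}\le32/e^6<1/12$.

\medskip
By (a), a matrix of binary rank at most $d$ is accepted with probability at least $11/12$.
If $M$ is $\epsilon$-far from binary rank at most $d$, then by~\eqref{eq:proper} every candidate
has $\dist(M,M^K)\ge\epsilon$. By (b), $M$ is then rejected with probability at least $11/12$.
\end{proof}

\section{Proof of Theorem~\ref{thm:decomposition}}

Run Algorithm~2. By claims (a) and (b), with probability at least $5/6$ some candidate passes, and
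every passing candidate $K$ satisfies $\dist(M,M^K)<\epsilon$. Choose a passing candidate $K$, and
compute all the vectors $u_i$ and $v_j$ with at most $d(n+m)$ further queries. Output the matrix
$A'$ with rows $a^K_i$ and the matrix $B'$ with columns $b^K_j$. Their product is $M^K$, which is a
$0,1$ matrix by~\eqref{eq:proper}. \qed

\section*{Declaration of generative AI usage}

The proofs and the text of this paper were produced by the AI model Claude.

\end{document}
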